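\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\HH}{\mathbb H^n}
\newcommand{\nb}{\nabla_b}
\newcommand{\nh}{\nabla_{\mathbb H}}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Sharp Sobolev Inequalities on Compact CR Manifolds:\\
Optimal Powers and Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,\theta)$ be a compact strictly pseudoconvex CR manifold of dimension $2n+1$,
let $Q=2n+2$, and let $K(n,p)$ be the best Sobolev constant of the Heisenberg group.
For every $1\le p<Q$ we find all the powers $\sigma$ for which an inequality
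\[
\|u\|_{L^{p^*}(M)}^\sigma\le K(n,p)^\sigma\|\nb u\|_{L^p(M)}^\sigma+A\|u\|_{L^p(M)}^\sigma
\]
holds on every such manifold. In particular, $\sigma=\min\{p,2\}$ is always admissible,
and $\sigma=p$ is admissible exactly when $p\le2$ or $p>(Q+2)/3$. For $p=2$ we prove a
stronger inequality, containing the Webster curvature and a remainder of optimal order.
Both results extend the inequality of Tang and Zhang, which is the case $p=\sigma=2$.
\end{abstract}

{\noindent\small{\bf Key words:} Sharp Sobolev inequality, CR manifolds,
$p$-sub-Laplacian, Webster curvature, blow-up analysis.}

{\noindent\small{\bf Mathematics Subject Classification (2020)}\quad 32V20, 35H20, 46E35}

\section{Introduction}

The best constant $S_{N,p}$ in the Sobolev inequality on $\mathbb R^N$ was computed by
Aubin \cite{A} and Talenti \cite{T}. Aubin asked whether the same constant can be used
on a closed Riemannian manifold of dimension $N$, in the form
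\begin{equation}\label{riem}
\|u\|_{Np/(N-p)}^\sigma\le S_{N,p}^\sigma\|\nabla u\|_p^\sigma+A\|u\|_p^\sigma .
\end{equation}
Hebey and Vaugon \cite{HV} proved this for $p=\sigma=2$. Aubin and Li \cite{AL} and
Druet \cite{D2} proved it for $1<p<N$ and $\sigma=\min\{p,2\}$. Larger powers are
sensitive to the geometry: Druet \cite{D1} showed that positive scalar curvature can
exclude $\sigma=p$, while \cite{AL} contains admissible powers above $2$ when $p^2>N$.
Very recently Zhou and Zou \cite{ZZ} found all the admissible powers on the round
sphere; see also Frank, Jin, Wang and Xiong \cite{FJWX}. In another direction, Li and
Ricciardi \cite{LR} refined the case $p=2$. They replaced the gradient term by the
energy of the conformal Laplacian, and the remainder by an $L^{2N/(N+2)}$ norm if
$N\ge6$, or by an $L^1$ norm if the manifold is locally conformally flat.

In CR geometry the model space is the Heisenberg group $\HH$, whose homogeneous
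dimension is $Q=2n+2$. For $1\le p<Q$ put $p^*=pQ/(Q-p)$, and let $K=K(n,p)$ be the best
constant in the Folland--Stein inequality \cite{FS}
\begin{equation}\label{FS}
\|u\|_{L^{p^*}(\HH)}\le K(n,p)\|\nh u\|_{L^p(\HH)} .
\end{equation}
For $p=2$ we write $Q^*=2Q/(Q-2)$ and $K(n)=K(n,2)$. In that case the extremals were
classified by Jerison and Lee \cite{JL88}, and by another method by Frank and Lieb
\cite{FL}. For the other $p\in(1,Q)$ extremals exist \cite{V} and their rate of decay is
known \cite{L2}, but no formula or symmetry is available to us.

Let $(M,\theta)$ be a smooth compact strictly pseudoconvex CR manifold of hypersurface
type, without boundary, of dimension $2n+1\ge3$. We say that \eqref{I} \emph{holds} if
there is a constant $A=A(M,\theta,p,\sigma)$ such that
\begin{equation}\label{I}\tag{$I_{p,\sigma}$}
\|u\|_{L^{p^*}(M)}^\sigma\le K(n,p)^\sigma\|\nb u\|_{L^p(M)}^\sigma
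+A\|u\|_{L^p(M)}^\sigma,\qquad u\in S^{1,p}(M).
\end{equation}
Shi proved the version with $\sigma=p>1$ and $K^p+\eps$ in place of $K^p$ (see the
account in \cite[Section~1]{TZ}). Tang and Zhang \cite{TZ} asked whether $\eps$ can be
removed, and showed that it can when $p=2$. To our knowledge, theirs is the only case of
\eqref{I} with the exact constant that was known on general compact CR manifolds.

Our first theorem answers the question for all $p$ and all $\sigma$. Define
\[
\Sigma(n,p)=
\begin{cases}
(0,\min\{2,p^*\}], & 1\le p\le\sqrt Q,\\[1mm]
\Big(0,\dfrac{2p(Q-p)}{(p+2)Q-3p^2}\Big], & \sqrt Q<p<\dfrac{Q+2}3,\\[3mm]
(0,p), & \sqrt Q<p=\dfrac{Q+2}3,\\[3mm]
(0,p], & \dfrac{Q+2}3<p<Q .
\end{cases}
\]
The second and third cases occur only for $n\ge2$. Let $R$ denote the Webster scalar
curvature of $\theta$.

\begin{thm}\label{thm1}
Let $n\ge1$ and $1\le p<Q$.
\begin{itemize}
\item[\rm(i)] On every $(M,\theta)$, inequality \eqref{I} holds for all
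$\sigma\in\Sigma(n,p)$.
\item[\rm(ii)] If $R>0$ at some point, then \eqref{I} fails for every positive
$\sigma\notin\Sigma(n,p)$. When $p\le 2Q/(Q+2)$ or $p>(Q+2)/3$, this failure occurs on
every $(M,\theta)$.
\end{itemize}
\end{thm}

\begin{corollary}
The inequality $(I_{p,p})$ holds on all compact strictly pseudoconvex CR manifolds of
dimension $2n+1$ if and only if $1\le p\le2$ or $(Q+2)/3<p<Q$. In dimension three it
holds for every $p\in[1,4)$.
\end{corollary}

For $p>1$, the set $\Sigma(n,p)$ is the one obtained by Zhou and Zou \cite{ZZ} on the
round sphere of dimension $Q$. Their proof uses rearrangement and the explicit Euclidean
extremals, and we have neither tool here. Part (ii) needs some curvature hypothesis,
since $(I_{p,p})$ holds for all $p$ on compact quotients of $\HH$ (see the end of
Section~\ref{sec:i}). We do not determine the exact set of powers on an individual
manifold with $R\le0$ when $2Q/(Q+2)<p\le(Q+2)/3$.

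Our second theorem strengthens the result of \cite{TZ} at $p=2$ itself. It is the CR
counterpart of the theorems of Li and Ricciardi, and it has no restriction on the
dimension. Recall that $M$ is \emph{spherical} if it is locally CR equivalent to $\HH$.

\begin{thm}\label{thm2}
Let $r=1$ if $n=1$ or $M$ is spherical, and let $r=2Q/(Q+2)$ otherwise. There is
$A=A(M,\theta)$ such that, for all $u\in S^{1,2}(M)$,
\begin{equation}\label{LRineq}
\|u\|_{L^{Q^*}(M)}^2\le K(n)^2\int_M\Big(|\nb u|^2+\frac nQRu^2\Big)dv_\theta
+A\|u\|_{L^r(M)}^2 .
\end{equation}
The function $R$ cannot be replaced by a continuous function that is smaller at some
point. If $n\ge2$ and $M$ is not spherical, then $r$ cannot be decreased.
\end{thm}

The normal coordinates used in \cite{TZ} produce an error containing the Reeb derivative
of $u$, which is handled there by linear second order estimates. We use instead Darboux
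coordinates in which the contact form is exactly standard and the metric is standard to
second order. All errors are then horizontal. For Theorem~\ref{thm1}(i) we follow the
contradiction scheme of \cite{HV,AL,D2,LR,TZ}, and localize the minimizers by truncating
their height. Height truncation, and the test functions obtained by adding a constant to
a bubble, also appear in \cite{ZZ}. For Theorem~\ref{thm1}(ii) the main difficulty is
the sign of the curvature term for an unknown extremal. We obtain it by comparing the
extremal with its images under CR automorphisms (Lemma~\ref{moment}).
Theorem~\ref{thm2} rests on Loiudice's version \cite{L1} of the Bianchi--Egnell
stability inequality \cite{BE}. Splitting a function into a bubble and a remainder is
the strategy of \cite{LR}, and stability inequalities are used for related purposes in
\cite{FJWX,ZZ}.

Section~\ref{sec:pre} constructs the coordinates. Sections~\ref{sec:blow} and
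\ref{sec:point} contain the blow-up analysis and the decay estimates.
Theorem~\ref{thm1} is proved in Sections~\ref{sec:i} and \ref{sec:ii}, and
Theorem~\ref{thm2} in Section~\ref{sec:two}. A local estimate for subsolutions is
proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

All functions are real valued. The horizontal bundle $G=\ker\theta$ carries the metric
$g=d\theta(\cdot,J\cdot)$, which defines $\nb$. Integrals and norms $\|\cdot\|_s$ are
taken with respect to $dv_\theta=\theta\wedge(d\theta)^n$ unless another measure is
shown. We write $\Delta_{b,p}u=\operatorname{div}(|\nb u|^{p-2}\nb u)$. Let $d$ be the
minimum of $1$ and the Carnot--Carath\'eodory distance, let $B_r(q)$ be its open balls,
and put $d_q=d(q,\cdot)$. Then $|\nb d_q|\le1$ and $|B_r(q)|\le Cr^Q$. The embedding
$S^{1,p}(M)\subset L^s(M)$ is compact for $s<p^*$.

We use the following properties of the Tanaka--Webster connection $\nabla$
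\cite[Chapter~1]{DT}. It preserves $G$, $g$ and $d\theta$. The torsion of two horizontal
vectors is a multiple of the Reeb field $T_\theta$. The map
$\tau=\operatorname{Tor}(T_\theta,\cdot)$ is a $g$-symmetric endomorphism of $G$. The
trace of the Ricci tensor over $G$ equals $2R$.

Write $\HH=\mathbb C^n\times\mathbb R$, with real coordinates $x_1,\dots,x_{2n}$ and real
inner product $\langle\cdot,\cdot\rangle$ on $\mathbb C^n$. Let $J_0$ be the real matrix
of multiplication by $i$. The group law is
$(z,t)\circ(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\bar z')$, and
\[
\Theta=dt+2\langle iz,dz\rangle,\qquad
X_j=\tfrac12\partial_{x_j}-(J_0x)_j\,\partial_t,\qquad
Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t .
\]
The $X_j$ form an orthonormal horizontal frame, $\nh u=(X_ju)_j$, and
$dv_0=\Theta\wedge(d\Theta)^n$. We put $\delta_\mu(z,t)=(\mu z,\mu^2t)$,
$\rho=(|z|^4+t^2)^{1/4}$ and $\B_r=\{\rho<r\}$. Repeated indices are summed.

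\begin{proposition}\label{coord}
There is $r_0>0$ with the following property. For each $q\in M$ there is a
diffeomorphism $\Psi_q$ from $\B_{r_0}$ onto a neighborhood of $q$ with $\Psi_q(0)=q$
and $\Psi_q^*\theta=\Theta$. In these coordinates $dv_\theta=dv_0$ and
\[
|\nb u|^2=(\delta_{ij}+h_{ij})X_iu\,X_ju ,
\]
where $h$ is a symmetric matrix whose derivatives of each order are bounded uniformly
in $q$. Moreover, with $h^+=\frac12(h-J_0hJ_0)$,
\begin{equation}\label{h}
h=O(\rho^2),\qquad h^+=O(\rho^4),\qquad R=-\tfrac12X_iX_jh_{ij}+O(\rho^2),
\end{equation}
uniformly in $q$.
\end{proposition}

\begin{proof}
By Darboux's theorem, $M$ is covered by finitely many charts in which $\theta=\Theta$.
In any such chart the matrix $g_{ij}=g(X_i,X_j)$ is compatible with the constant
symplectic matrix $\omega_{ij}=d\Theta(X_i,X_j)$. Left translations preserve $\Theta$,
and so do the maps $(z,t)\mapsto(Sz,t)$ with $S$ linear symplectic. Hence we may assume
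that $q$ is the origin and that $g_{ij}(0)=\delta_{ij}$.

Write $\nabla_{X_i}X_j=\Gamma_{ij}^kX_k$. Both $[X_i,X_j]=-\omega_{ij}\partial_t$ and
the torsion of $X_i,X_j$ are vertical, so $\Gamma_{ij}^k=\Gamma_{ji}^k$. Since
$\nabla g=0$, it follows that
\begin{equation}\label{koszul}
\Gamma_{ij}^k=\tfrac12g^{kl}(X_ig_{jl}+X_jg_{il}-X_lg_{ij}).
\end{equation}
Since $\nabla d\theta=0$, the array $\Gamma_{ij}^l\omega_{lk}$ is symmetric in $j,k$,
and therefore in all three indices. Put $y=2x$, so that $X_j$ projects to
$\partial_{y_j}$. The symmetry says that the vector field
$-\frac12\Gamma_{ij}^k(0)y_iy_j\partial_{y_k}$ is Hamiltonian. Its time-one flow is a
local symplectic map with
\[
\phi^k(y)=y_k-\tfrac12\Gamma_{ij}^k(0)y_iy_j+O(|y|^3).
\]
The form $\phi^*\langle iz,dz\rangle-\langle iz,dz\rangle$ is closed. Thus $\phi$ has a
lift $\hat\phi(y,t)=(\phi(y),t+f(y))$, with $f(0)=0$, which preserves $\Theta$. Compose
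the chart with $\hat\phi$. The new metric is
$\tilde g_{ij}=\partial_i\phi^k\,\partial_j\phi^l\,(g_{kl}\circ\hat\phi)$, and
\[
X_m\tilde g_{ij}(0)=X_mg_{ij}(0)-\Gamma_{mi}^j(0)-\Gamma_{mj}^i(0)=0 .
\]
This is our chart, and we drop the tilde. Then $h=g^{-1}-I=O(|z|^2+|t|)$. The bounds are
uniform in $q$ because we started from finitely many charts.

Compatibility means that $(I+h)J_0(I+h)=J_0$. It gives $\det g=1$ and
$2h^+=J_0hJ_0h$, hence the second estimate in \eqref{h}. It also shows that
$\operatorname{tr}h=\operatorname{tr}h^+$ is quadratic in $h$.

Finally, $\nabla_{[X_i,X_j]}X_k=-\omega_{ij}\tau X_k$. This term does not contribute to
the trace of the Ricci tensor, because $\omega$ is skew and $\tau$ is symmetric. We also
have $\Gamma=O(\rho)$ and $\Gamma_{ik}^i=\frac12X_k\log\det g=0$. By \eqref{koszul},
\[
2R=g^{jk}X_i\Gamma_{jk}^i+O(\rho^2)
=X_iX_jg_{ij}-\tfrac12X_iX_i\operatorname{tr}g+O(\rho^2)
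=-X_iX_jh_{ij}+O(\rho^2).
\]
In the last step we used that two horizontal derivatives of an expression quadratic in
$h$ are $O(\rho^2)$.
\end{proof}

After decreasing $r_0$, the distance $d$ is comparable in these charts to the Kor\'anyi
distance. There is also $r_1\in(0,1)$ with $B_{r_1}(q)\subset\Psi_q(\B_{r_0})$ for all
$q$. By \eqref{FS}, every $f$ with compact support in $B_{r_1}(q)$ satisfies
\begin{equation}\label{local}
\|f\|_{p^*}^p\le K^p\int_M(1+Cd_q^2)|\nb f|^p .
\end{equation}
Take Lipschitz functions $\eta_j\ge0$, supported in small balls, with $\sum\eta_j^p=1$.
Then $\|u\|_{p^*}^p\le\sum\|\eta_ju\|_{p^*}^p$, and Minkowski's inequality gives Shi's
almost sharp inequality in the form
\begin{equation}\label{almost}
\|u\|_{p^*}\le(1+\eps)K\|\nb u\|_p+A_\eps\|u\|_p .
\end{equation}
Here $A_\eps$ is uniform for $p$ in compact subsets of $[1,Q)$. Indeed, applying the
case $p=1$ of \eqref{FS} to a power of $|u|$ gives
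$K(n,p)\le\frac{p(Q-1)}{Q-p}K(n,1)$. Together with the use of fixed test functions, this
bound also shows that $K(n,p)\to K(n,1)$ as $p\to1$.

If $0\le\eta\le1$ is Lipschitz, then $\eta^p+(1-\eta)^p\le1$. So \eqref{almost} and
Minkowski's inequality imply
\begin{equation}\label{split}
\big(\|\eta u\|_{p^*}^p+\|(1-\eta)u\|_{p^*}^p\big)^{1/p}
\le(1+\eps)K\big(\|\nb u\|_p+2\|u\nb\eta\|_p\big)+2A_\eps\|u\|_p .
\end{equation}
Since $1-s^\sigma$ and $1-s^p$ are comparable on $[0,1]$, inequality \eqref{I} is
equivalent to
\begin{equation}\label{deficit}
1-K^p\|\nb u\|_p^p\le A'\|u\|_p^\sigma\qquad\text{whenever }\|u\|_{p^*}=1 .
\end{equation}

For $p>1$ we put
\[
a=\frac{Q-p}{p-1}.
\]
Then $a<p$ if and only if $p>\sqrt Q$, and $a<2$ if and only if $p>(Q+2)/3$. The
endpoint $\sigma_*$ in the second line of the definition of $\Sigma(n,p)$ satisfies
\begin{equation}\label{sigmastar}
\frac1{\sigma_*}=\frac12+\frac1p-\frac1a .
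\end{equation}

We shall quote two results on $\HH$.
\begin{itemize}
\item[(F1)] For $1<p<Q$, equality in \eqref{FS} is attained by some $U\ge0$ with
$\|U\|_{p^*}=1$ \cite{V}. It solves $-\Delta_{b,p}U=K^{-p}U^{p^*-1}$ weakly and
satisfies $U\le C(1+\rho)^{-a}$ \cite{L2}.
\item[(F2)] For $p=2$, the set $\mathcal M$ of extremals consists of the multiples of
\[
U_{\mu,\xi_0}(\xi)=\mu^{-n}U_0\big(\delta_{1/\mu}(\xi_0^{-1}\circ\xi)\big),
\qquad U_0=\big((1+|z|^2)^2+t^2\big)^{-n/2},
\]
where $\mu>0$ and $\xi_0\in\HH$ \cite{JL88}. By \cite{L1}, there is $\gamma>0$ such that
every $f\in L^{Q^*}(\HH)$ with $\nh f\in L^2$ admits some $U\in\mathcal M$ with
\[
\|\nh f\|_2^2-K(n)^{-2}\|f\|_{Q^*}^2\ge\gamma\|\nh(f-U)\|_2^2 .
\]
\end{itemize}

\section{Blow-up estimates for minimizers}\label{sec:blow}

In Sections~\ref{sec:blow}--\ref{sec:i} we suppose that \eqref{I} fails for some
$\sigma\in\Sigma(n,p)$. Note that $\sigma\le p^*$. Put
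\[
I_\ell(u)=\|\nb u\|_p^p+\ell\|u\|_p^\sigma,\qquad
\lambda_\ell=\inf\{I_\ell(u):\|u\|_{p^*}=1\}.
\]
By \eqref{deficit}, $\lambda_\ell<K^{-p}$ for every positive integer $\ell$.

If $p=1$, this strict inequality is witnessed by a smooth function. It therefore
persists, with the same $\sigma$, when $p$ is replaced by some $p_\ell\in(1,1+1/\ell)$.
In that case $p$ stands for $p_\ell$ from now on. We still have
$\sigma\le\min\{2,p^*\}$, and $p^2<Q$ for large $\ell$. All constants in the parts of
the argument that concern $p^2\le Q$ remain bounded as $p\downarrow1$. Constants are
always independent of $\ell$, and we pass to subsequences freely.

\begin{proposition}
The infimum $\lambda_\ell$ is attained by some $u=u_\ell\ge0$. With
\[
N=\|u\|_p,\qquad D=\ell N^\sigma,\qquad \alpha=\frac\sigma p\,\ell N^{\sigma-p},\qquad
\Lambda=\|\nb u\|_p^p+\frac\sigma pD,
\]
it is a weak solution of
\begin{equation}\label{EL}
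-\Delta_{b,p}u+\alpha u^{p-1}=\Lambda u^{p^*-1}\qquad\text{on }M .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_k\ge0$ be a minimizing sequence that converges to $u$ weakly in $S^{1,p}$,
strongly in $L^p$ and almost everywhere. Put $t=\int u^{p^*}\le1$. For $T>0$ we have
$0\le u_k^{p^*}-(u_k-T)_+^{p^*}\le p^*Tu_k^{p^*-1}$, and the right side is uniformly
integrable. Hence
\[
\lim_k\int(u_k-T)_+^{p^*}=1-t+\int(u-T)_+^{p^*}\ge1-t .
\]
The energy of $u_k$ is the sum of the energies of $\min\{u_k,T\}$ and $(u_k-T)_+$. Apply
lower semicontinuity to the first and \eqref{almost} to the second. Letting
$k\to\infty$, then $T\to\infty$, then $\eps\to0$, we get
\[
\lambda_\ell\ge I_\ell(u)+K^{-p}(1-t)^{p/p^*}\ge\lambda_\ell t+K^{-p}(1-t).
\]
The last step uses $p,\sigma\le p^*$. Since $\lambda_\ell<K^{-p}$, it follows that
$t=1$. So $u$ is a minimizer, and \eqref{EL} is its Euler--Lagrange equation.
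\end{proof}

Since $D<K^{-p}$, we have $N\to0$. Then \eqref{almost} gives
$\liminf K\|\nb u\|_p\ge1$. Consequently
\begin{equation}\label{basic}
0<K^pD\le1-K^p\|\nb u\|_p^p\to0,\qquad K^p\Lambda\to1 .
\end{equation}
Fix $\Lambda_0$ with $2^{p^*}\Lambda\le\Lambda_0$ for all large $\ell$, and let
$\eps_0\in(0,1)$ be the corresponding number in Lemma~\ref{moser}.

\begin{proposition}\label{conc}
There are $q=q_\ell\in M$ and $\mu=\mu_\ell>0$ such that
\begin{equation}\label{scale}
\|u\|_\infty\le C\mu^{-Q/p^*},\qquad \mu\le CN,\qquad
\int_{B_{2\mu}(q)}u^{p^*-1}\ge C^{-1}\mu^{Q/p^*}.
\end{equation}
Moreover, for each $\eps>0$ there is $L$ such that
$\int_{M\setminus B_{L\mu}(q)}u^{p^*}\le\eps$ for all large $\ell$.
\end{proposition}

\begin{proof}
Let $\mu\in(0,1]$ be the largest radius such that $\int_{B_\mu(x)}u^{p^*}\le\eps_0$ for
every $x\in M$. Choose $q$ with $\int_{B_{2\mu}(q)}u^{p^*}>\eps_0$. Lemma~\ref{moser} and
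H\"older's inequality give the bound on $\|u\|_\infty$. For $0<s\le p^*$ it follows that
\[
\int_{B_{2\mu}(q)}u^s\ge\eps_0\|u\|_\infty^{s-p^*}\ge C^{-1}\mu^{Q-sQ/p^*}.
\]
The choices $s=p$ and $s=p^*-1$ complete the proof of \eqref{scale}.

We may assume that $t_j=\lim_\ell\int_{B_{2^j\mu}(q)}u^{p^*}$ exists for every $j\ge1$.
The $t_j$ increase to some $t\in[\eps_0,1]$. Take $\eta=1$ on $B_{2^j\mu}(q)$ and
$\eta=0$ outside $B_{2^{j+1}\mu}(q)$, with $|\nb\eta|\le(2^j\mu)^{-1}$. By H\"older's
inequality, $\|u\nb\eta\|_p$ is at most a constant times the $L^{p^*}$ norm of $u$ on the
annulus. Thus \eqref{split} yields, with the limiting value of $p$,
\[
t_j^{p/p^*}+(1-t_{j+1})^{p/p^*}\le\big(1+C(t_{j+1}-t_j)^{1/p^*}\big)^p .
\]
Therefore $t^{p/p^*}+(1-t)^{p/p^*}\le1$, which forces $t=1$.
\end{proof}

\section{Pointwise estimates}\label{sec:point}

Let $\eps_1\le\eps_0$ be a small number, to be specified in the proof of
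Proposition~\ref{decay}. Fix $L$ so that
$\int_{M\setminus B_{L\mu}(q)}u^{p^*}\le\eps_1$ for large $\ell$. If
$d_q(x)\ge2L\mu$, Lemma~\ref{moser} applies on the ball of radius $d_q(x)/2$ about $x$.
Hence
\begin{equation}\label{rough}
u\le CNd_q^{-Q/p}\qquad\text{a.e. on }\{d_q\ge2L\mu\}.
\end{equation}
In particular, there is a fixed $C_1$ such that $u\le b:=C_1N$ outside $B_{r_1/2}(q)$.
The function
\[
w=(u-b)_+
\]
is therefore compactly supported in $B_{r_1}(q)$.

\begin{proposition}\label{decay}
For large $\ell$ we have $-\Delta_{b,p}w\le\Lambda_0w^{p^*-1}$ weakly on $M$, and
\begin{equation}\label{mass}
m:=\int w^{p^*-1}\le C\mu^{Q/p^*}.
\end{equation}
If $p^2>Q$, then also $w\le C\mu^{a/p}d_q^{-a}$ a.e. on $\{d_q\ge2L\mu\}$.
\end{proposition}

\begin{proof}
Since $\sigma\le p^*$ and $N\le1$, for large $\ell$ we have
\[
\alpha\ge\frac\sigma p\,\ell N^{p^*-p}\ge\Lambda(2b)^{p^*-p}.
\]
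So $\Lambda u^{p^*-1}-\alpha u^{p-1}\le0$ where $u\le2b$. Where $u>2b$ we have $u\le2w$.
In both cases $\Lambda u^{p^*-1}-\alpha u^{p-1}\le\Lambda_0w^{p^*-1}$. Test \eqref{EL}
with $\varphi\min\{w/\eps,1\}$, where $\varphi\ge0$, and let $\eps\to0$. This proves the
differential inequality.

Put $\beta=1-1/p^*$, so that $p\beta=p-1+p/Q$. Test the differential inequality with
$(w+\eps)^{p/Q}-\eps^{p/Q}$, and apply \eqref{local} to $(w+\eps)^\beta-\eps^\beta$. As
$\eps\to0$ we find
\[
m^{p/p^*}=\|w^\beta\|_{p^*}^p\le C\int w^{p^*-p}\,w^{p\beta}.
\]
On $B_{L\mu}(q)$ we use the first bound in \eqref{scale}, and on the complement we use
H\"older's inequality. This gives
\[
m^{p/p^*}\le CL^Q\big(\mu^{Q/p^*}\big)^{p/p^*}+C_2\,\eps_1^{p/Q}m^{p/p^*},
\]
where $C_2$ does not depend on $\eps_1$ or $L$. We choose $\eps_1$ so that
$C_2\eps_1^{p/Q}\le1/2$, and \eqref{mass} follows.

Testing with $\min\{w,s\}$, where $s>0$, we obtain
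\begin{equation}\label{level}
\int_{\{w\le s\}}|\nb w|^p\le\Lambda_0ms .
\end{equation}
Now let $p^2>Q$. We pass through a weak Lebesgue bound, as V\'etois \cite{Ve} does in
$\mathbb R^N$. By \eqref{local} and \eqref{level}, $s^p|\{w>s\}|^{p/p^*}\le Cms$. By
\eqref{mass}, this means that
\[
|\{w>s\}|\le C(\mu^{a/p}/s)^{Q/a}.
\]
As $Q/a>p$, integration in $s$ gives
$\|w\|_{L^p(B_r(x))}\le C\mu^{a/p}r^{Q/p-a}$ for every ball. It remains to apply
Lemma~\ref{moser} to $w$ on the ball of radius $d_q(x)/2$ about $x$.
\end{proof}

\begin{corollary}\label{Wbound}
Let $W=\int d_q^2|\nb w|^p$. If $p^2\le Q$, then $W\le CN^2$. If $p^2>Q$, then
\[
W\le C\mu^2\quad(a>2),\qquad W\le C\mu^2|\log\mu|\quad(a=2),\qquad
W\le C\mu^a\quad(a<2).
\]
\end{corollary}

\begin{proof}
Put $e(r)=\int_{\{d_q>r\}}|\nb w|^p$. Then $e\le C$ and $W=2\int_0^1re(r)\,dr$. For
$r\ge2L\mu$, take $s$ in \eqref{level} to be an upper bound for $w$ on $\{d_q>r\}$.

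If $p^2>Q$, Proposition~\ref{decay} gives $e(r)\le C\min\{1,(\mu/r)^a\}$, and the three
bounds follow. If $p^2\le Q$, then \eqref{rough}, \eqref{mass} and $\mu\le CN$ give
$e(r)\le C\min\{1,(N/r)^{Q/p}\}$. This proves $W\le CN^2$ when $Q/p>2$. The only case
left is $Q=4$, $p=2$. There we apply \eqref{cacc} to $u$ with $\eta=(d_q-L\mu)_+$, and
obtain $W\le C\mu^2+CN^2\le CN^2$.
\end{proof}

\section{The proof of Theorem~\ref{thm1}(i)}\label{sec:i}

We have $|\nb w|\le|\nb u|$ and $\|w\|_{p^*}\le1$. By \eqref{basic} and \eqref{local},
\[
K^pD\le1-\|w\|_{p^*}^p+CW\le\int(u^{p^*}-w^{p^*})+CW .
\]
The integrand is at most $C(bw^{p^*-1}+b^{p^*})$. Hence \eqref{mass} gives
\begin{equation}\label{main}
D\le C\big(N\mu^{Q/p^*}+N^{p^*}+W\big).
\end{equation}

\emph{Case 1: $p^2\le Q$.} Here $Q/p\ge\sqrt Q\ge2$, so
$N\mu^{Q/p^*}\le CN^{Q/p}\le CN^2$. By Corollary~\ref{Wbound},
$\ell N^\sigma\le CN^{\min\{2,p^*\}}$. This is impossible for large $\ell$, because
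$\sigma\le\min\{2,p^*\}$.

\emph{Case 2: $p^2>Q$.} Here $\sigma\le p$, so $\alpha\to\infty$. Put $r=\alpha^{-1/p}$.
Then $r\to0$ and
\begin{equation}\label{Nr}
N^p=\frac\sigma p\,r^pD .
\end{equation}
In particular, $\mu\le CN=o(r)$. By \eqref{cacc}, applied with a cutoff that vanishes on
$B_r(q)$,
\[
\int_{M\setminus B_{2r}(q)}|\nb u|^p\le Cr^{-p}N^p .
\]
Now test \eqref{EL} with a cutoff that equals $1$ on $B_{2r}(q)$ and vanishes outside
$B_{3r}(q)$. By \eqref{scale} and H\"older's inequality,
\[
C^{-1}\mu^{Q/p^*}\le r^{-p}\int_{B_{3r}(q)}u^{p-1}
+r^{-1}\int_{B_{3r}(q)\setminus B_{2r}(q)}|\nb u|^{p-1}\le Cr^{Q/p-p}N^{p-1}.
\]
Raising this to the power $p/(p-1)$, we get
\begin{equation}\label{key}
\mu^a\le Cr^{a-p}N^p\le Cr^aD .
\end{equation}
Young's inequality gives $N\mu^{Q/p^*}\le N^p+\mu^a$. By \eqref{Nr} and \eqref{key}, the
first two terms on the right of \eqref{main} are therefore $o(D)$. Thus $D\le CW$, and
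we apply Corollary~\ref{Wbound}.

If $a<2$, then $D\le C\mu^a=o(D)$, which is absurd.

If $a>2$, then \eqref{key} and \eqref{Nr} give
\[
D\le C\mu^2\le Cr^2D^{2/a}\le CN^2D^{2/a-2/p}.
\]
By \eqref{sigmastar}, this says that $\ell N^\sigma=D\le CN^{\sigma_*}$. Since
$\sigma\le\sigma_*$, we have a contradiction.

If $a=2$, then $\sigma<p$ and $r^p\le CN^{p-\sigma}$. For large $\ell$ we also have
$r^2D\ge N^{2+\sigma}$. The function $s|\log s|$ is increasing near $0$, so \eqref{key}
gives
\[
D\le C\mu^2|\log\mu|\le Cr^2D\,|\log N|\le CD\,N^{2(p-\sigma)/p}|\log N|=o(D).
\]
This last contradiction proves Theorem~\ref{thm1}(i). \qed

\medskip
If $(M,\theta)$ is a compact quotient of $\HH$, one can take $h=0$, and the term $W$ does
not appear in \eqref{main}. With $\sigma=p$, Case 1 then gives $\ell N^p\le CN^p$, and
Case 2 gives $D=o(D)$. Thus $(I_{p,p})$ holds on such manifolds for every $p$.

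\section{The proof of Theorem~\ref{thm1}(ii)}\label{sec:ii}

Assume that \eqref{I} holds. We first show that $\sigma\le p^*$, for all $1\le p<Q$.
Take a nonnegative Lipschitz function $F$ with compact support in $\HH$, such that
$\|F\|_{p^*}=1$ and $K\|\nh F\|_p\le1+\eps$. Transplant
$\mu^{-Q/p^*}F\circ\delta_{1/\mu}$ to $M$ by a chart $\Psi_q$, and add a constant $c>0$.
Letting $\mu\to0$ and then $\eps\to0$ in \eqref{I}, we get
\[
(1+c^{p^*}|M|)^{\sigma/p^*}\le1+A|M|^{\sigma/p}c^\sigma .
\]
As $c\to0$, this forces $\sigma\le p^*$. That settles the range $p\le2Q/(Q+2)$, in which
$p^*\le2$.

From now on $p>1$, and $U$ is an extremal as in (F1). Consider the probability measures
\[
dm_1=K^p|\nh U|^p\,dv_0,\qquad dm_2=U^{p^*}dv_0 .
\]
We have $U^{p^*-1}\in L^1$, because $a(p^*-1)>Q$. Testing the equation of $U$ with
$\min\{U,s\}$ gives $m_1(\{U\le s\})\le Cs$. Hence, for $T\ge1$,
\begin{equation}\label{tails}
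m_1(\{\rho\ge T\})\le CT^{-a},\qquad m_2(\{\rho\ge T\})\le CT^{-Q/(p-1)} .
\end{equation}
For a suitable constant $C_0$, the function $U_T=(U-C_0T^{-a})_+$ has compact support in
$\B_T$, and
\begin{equation}\label{UT}
|\nh U_T|\le|\nh U|,\qquad \int(U^{p^*}-U_T^{p^*})\le CT^{-a}.
\end{equation}
Put $F_{\mu,T}=\mu^{-Q/p^*}U_T\circ\delta_{1/\mu}$. Since $Q-ap=p-a$, for $T\ge2$ we have
\begin{equation}\label{Lp}
\|F_{\mu,T}\|_p^p\le C\mu^p\log T\quad(a\ge p),\qquad
\|F_{\mu,T}\|_p^p\le C\mu^pT^{p-a}\quad(a<p).
\end{equation}

Suppose that $a<2$, so that $a<p$. Take $T=r_0/(2\mu)$ and, in any chart $\Psi_q$, let
$u=F_{\mu,T}+L\mu^{a/p}$. By \eqref{h} and \eqref{tails},
$K^p\|\nb u\|_p^p\le1+C\mu^a$. On the other hand,
\[
\|u\|_{p^*}^{p^*}\ge\int F_{\mu,T}^{p^*}+p^*L\mu^{a/p}\int F_{\mu,T}^{p^*-1}
\ge1+(C^{-1}L-C)\mu^a .
\]
Fix $L$ large. Then \eqref{deficit} and \eqref{Lp} give $\mu^a\le C\mu^{a\sigma/p}$ for
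small $\mu$, so $\sigma\le p$. This settles the range $p>(Q+2)/3$.

It remains to consider $a\ge2$. The sign of the curvature term will come from the
following lemma, which uses no symmetry of $U$. Note that $\int\rho^2dm_2<\infty$ by
\eqref{tails}. After a left translation we may assume that $\int z\,dm_2=0$.

\begin{lemma}\label{moment}
If $a=2$, then $\int|z|^2dm_1=\infty$. If $a>2$, then $\int\rho^2dm_1<\infty$ and
\[
(n+2-p)\int|z|^2dm_1\ge(n+2)\int|z|^2dm_2 .
\]
In particular, $\int|z|^2dm_1>\int|z|^2dm_2$ in both cases.
\end{lemma}

\begin{proof}
Let $a=2$, that is, $Q+2=3p$. Test the equation of $U$ with a cutoff depending on
$\rho/T$, and use $|\nh\rho|\le|z|/\rho$. With $\mathcal A_T=\B_{2T}\setminus\B_T$, we
obtain for large $T$
\[
C^{-1}\le T^{-2}\int_{\mathcal A_T}|z|\,|\nh U|^{p-1}
\le C\Big(\int_{\mathcal A_T}|z|^2dm_1\Big)^{\frac{p-1}p}
\Big(T^{-2p}\int_{\mathcal A_T}|z|^{2-p}\Big)^{\frac1p}.
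\]
The last factor is finite because $p-2<2n$, and it is independent of $T$ because
$Q+2=3p$. Summing over dyadic values of $T$ proves the first assertion.

Let $a>2$. The finiteness of $\int\rho^2dm_1$ follows from \eqref{tails}. Identify $\HH$
with the hypersurface $\operatorname{Im}z_0=|z|^2$ by putting $z_0=t+i|z|^2$. For
$s\in\mathbb C^n$, consider the classical projective automorphism (see \cite{CM})
\[
\Phi_s(z,z_0)=\Xi_s^{-1}\,(z+sz_0,\,z_0),\qquad
\Xi_s=1-2i\,\bar s\cdot z-i|s|^2z_0 .
\]
It multiplies $\operatorname{Im}z_0-|z|^2$ by $|\Xi_s|^{-2}$. It is therefore a CR map
with $\Phi_s^*\Theta=|\Xi_s|^{-2}\Theta$. Let $|s|=\eps$ and $T=1/(10\eps)$, so that
$|\Xi_s-1|<1/2$ on $\B_T$. Applying \eqref{FS} to $U_T\circ\Phi_s^{-1}$, we get
\begin{equation}\label{compare}
\Big(\int_{\B_T}|\Xi_s|^{-Q}U_T^{p^*}\,dv_0\Big)^{1-p/Q}
\le\int_{\B_T}|\Xi_s|^{-(Q-p)}\,dm_1 .
\end{equation}
With $\zeta=i\bar s\cdot z$, Taylor's formula on $\B_T$ gives, for each fixed $\nu$,
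\[
|\Xi_s|^{-\nu}=1+2\nu\re\zeta+\nu(\nu+2)\re\zeta^2+\nu^2|\zeta|^2-\nu\eps^2|z|^2
+O(\eps^3\rho^3).
\]
The mean of this expression over the sphere $|s|=\eps$ is
\[
1+\frac{\nu(\nu-n)}n\,\eps^2|z|^2+O(\eps^3\rho^3).
\]
We have $T^{-a}=o(\eps^2)$, and $\eps^3\int_{\B_T}\rho^3dm_j=o(\eps^2)$ by dominated
convergence. So replacing $U_T$ by $U$ and $\B_T$ by $\HH$, and dropping the cubic
terms, costs only $o(\eps^2)$. Because $\int z\,dm_2=0$, the integral on the left of
\eqref{compare} is $1+O(\eps^2)$, uniformly in $s$. We may thus linearize its power
before taking the mean. Comparing the coefficients of $\eps^2$, we find
\[
\frac{(Q-p)(Q-n)}n\int|z|^2dm_2\le\frac{(Q-p)(Q-p-n)}n\int|z|^2dm_1 .
\]
Since $Q-n=n+2$, this is the stated inequality.
\end{proof}

Now let $R(q)>0$, and put $\kappa=R(q)/(2n(n+1))$. We first average the metric. Let
$\mathcal G$ be the compact group generated by the unitary maps of $z$ and by
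$(z,t)\mapsto(\bar z,-t)$. Its elements preserve $\Theta$ up to sign and act
orthogonally on the frame $(X_j)$. For $k\in\mathcal G$, let $h^k$ be the matrix $h$ in
the chart $\Psi_q\circ k$. Write $h^k=h_2^k+O(\rho^3)$, where $h_2^k$ is a quadratic
form in $z$ plus a multiple of $t$. Let $\bar h$ be the mean of $h_2^k$ over
$\mathcal G$.

By \eqref{h}, the matrix $\bar h$ anticommutes with $J_0$. So $\langle\bar hv,v\rangle$
is the real part of a complex quadratic form in $v$. Unitary invariance eliminates the
term in $t$ and leaves $\re\big(c(\bar z\cdot v)^2\big)$ with a constant $c$. Invariance
under conjugation makes $c$ real. Thus $\bar h=cE$, where
\[
Ev=\langle z,v\rangle z-\langle iz,v\rangle\,iz .
\]
A direct computation gives $X_iX_jE_{ij}=n(n+1)$. By \eqref{h},
$X_iX_j(h_2^k)_{ij}=-2R(q)$ for every $k$. Hence
\begin{equation}\label{average}
\bar h=-4\kappa E .
\end{equation}

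Next we remove this mean by a contact transformation. Let
\[
\Phi(z,t)=(\lambda e^{-i\kappa t}z,\,t),\qquad \lambda=(1+2\kappa|z|^2)^{-1/2}.
\]
This is a diffeomorphism near $0$, and $\Phi^*\Theta=\lambda^2\Theta$. A horizontal
vector with projection $v\in\mathbb C^n$ has $dt=-2\langle iz,v\rangle$. So, in the
frame $(X_j)$, the differential of $\Phi$ on horizontal vectors is
$\lambda e^{-i\kappa t}(I-2\kappa E+O(\rho^4))$. In the chart $\Psi_q\circ k\circ\Phi$
we therefore have $dv_\theta=\lambda^Qdv_0$ and
\[
|\nb u|^2=\lambda^{-2}
\big\langle(I+4\kappa E+h_2^k+O(\rho^3))\nh u,\nh u\big\rangle .
\]

Let $u_k$ be equal to $F_{\mu,T}$ in this chart and to zero elsewhere. Here
$\mu T\le r_2$, where $r_2$ is a small fixed radius. By \eqref{average}, the mean over
$k$ of $\|\nb u_k\|_p^p$ is
$\int\lambda^{Q-p}(1+O(\rho^3))|\nh F_{\mu,T}|^p\,dv_0$. Hence, for some $k$, the
function $u=u_k$ satisfies
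\[
K^p\|\nb u\|_p^p\le1-(Q-p)\kappa\mu^2\int_{\B_T}|z|^2dm_1+C\mu^3\int_{\B_T}\rho^3dm_1 .
\]
By $\lambda^Q\ge1-Q\kappa|z|^2$ and \eqref{UT}, for small $\mu$ and large $T$,
\[
\|u\|_{p^*}^p\ge1-(Q-p)\kappa\mu^2\int|z|^2dm_2-CT^{-a}-C\mu^4 .
\]
We subtract these two estimates and use \eqref{deficit}. This gives
\begin{equation}\label{test}
(Q-p)\kappa\mu^2\Big(\int_{\B_T}|z|^2dm_1-\int|z|^2dm_2\Big)
\le C\|F_{\mu,T}\|_p^\sigma+CT^{-a}+C\mu^4+C\mu^3\int_{\B_T}\rho^3dm_1 .
\end{equation}

If $a>2$, take $T=L\mu^{-2/a}$, so that $\mu T\to0$. The last two terms in \eqref{test}
are then $o(\mu^2)$. By Lemma~\ref{moment}, the term $CT^{-a}$ is absorbed when $L$ is
fixed large. Thus $\mu^2\le C\|F_{\mu,T}\|_p^\sigma$ for small $\mu$. If $a\ge p$, then
\eqref{Lp} gives $\sigma\le2$. If $a<p$, it gives $\sigma(1-2/a+2/p)\le2$, that is,
$\sigma\le\sigma_*$.

If $a=2$, take $T=r_2/\mu$. By \eqref{tails}, the last three terms in \eqref{test} are
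$O(\mu^2)$. Lemma~\ref{moment} then shows that
$\mu^{-2}\|F_{\mu,T}\|_p^\sigma\to\infty$. If $p>2$, then
$\|F_{\mu,T}\|_p^p\le C\mu^2$, and so $\sigma<p$. If $p=2$, then
$\|F_{\mu,T}\|_2^2\le C\mu^2|\log\mu|$, and so $\sigma\le2$.

Together with $\sigma\le p^*$, these bounds show that $\sigma\in\Sigma(n,p)$ in every
case. \qed

\section{The proof of Theorem~\ref{thm2}}\label{sec:two}

Put $S=K(n)^{-2}$, $c_n=n/Q$, $\bar r=2Q/(Q+2)$ and
$\mathcal E(u)=\int_M(|\nb u|^2+c_nRu^2)$. Under the change
$\theta\mapsto\varphi^{2/n}\theta$, $u\mapsto u/\varphi$, both $\mathcal E(u)$ and
$\|u\|_{Q^*}$ are invariant \cite{JL87}. The validity of \eqref{LRineq} therefore does
not depend on the choice of $\theta$.

In a chart $\Psi_q$, and for $0<\delta<r_0$, define the quadratic form
\[
P(f)=\int_{\B_\delta}\big(h_{ij}X_if\,X_jf+c_nRf^2\big)\,dv_0 .
\]
If $f$ is supported in $\B_\delta$, then $\mathcal E(f)=\|\nh f\|_2^2+P(f)$. Let
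$U=cU_{\mu,\xi_0}$, where $C^{-1}\le c\le C$, $\rho(\xi_0)\le C\mu$ and $\mu\to0$. Then
\begin{equation}\label{bubble}
U\asymp\mu^n(\mu+\rho)^{-2n},\qquad
|\nh^jU|\le C\mu^n(\mu+\rho)^{-2n-j}\quad(j=1,2).
\end{equation}
The quantity $\bar\beta=\|U\|_{L^{\bar r}(\B_\delta)}$ is comparable to $\mu$ if $n=1$,
to $\mu^2|\log\mu|^{2/3}$ if $n=2$, and to $\mu^2$ if $n\ge3$. In each case
\begin{equation}\label{betabound}
\mu^{2n}+\int_{\B_\delta}\mu^{2n}(\mu+\rho)^{2-4n}\,dv_0\le C\bar\beta^2 .
\end{equation}

\begin{lemma}\label{Plemma}
Let $v\in L^{Q^*}(\HH)$ with $V=\|\nh v\|_2<\infty$. Then
\[
|P(U+v)|\le C\bar\beta^2+C\bar\beta V+C_0\delta^2V^2,
\]
where $C$ may depend on $\delta$, and $C_0$ depends only on $(M,\theta)$.
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities give $|P(v)|\le C_0\delta^2V^2$. The mixed term is
at most
\[
C\|\rho^2\nh U\|_{L^2(\B_\delta)}V+C\bar\beta\|v\|_{Q^*}\le C\bar\beta V .
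\]
In $P(U)$ we insert the formula \eqref{h} for $R$ and integrate by parts twice. The
boundary terms are $O(\mu^{2n})$, and $\int_{\B_\delta}\rho^2U^2\le C\bar\beta^2$. Hence
$P(U)=\int_{\B_\delta}h_{ij}H_{ij}+O(\bar\beta^2)$, where $H$ is the symmetric part of
the matrix
\[
(1-c_n)X_iU\,X_jU-c_nU\,X_iX_jU=\frac{nc_n}2\,U^{2+2/n}X_iX_j\big(U^{-2/n}\big).
\]
Now $U_0^{-2/n}=(1+|z|^2+it)(1+|z|^2-it)$. The field $Z_\alpha$ annihilates the first
factor and maps the second to $2\bar z_\alpha$. So $Z_\alpha Z_\beta U_0^{-2/n}=0$, and
the same holds for $U$ by translation and dilation. This means that $H$ commutes with
$J_0$. Consequently $h_{ij}H_{ij}=h^+_{ij}H_{ij}$. By \eqref{h} and \eqref{bubble}, this
is $O(\mu^{2n}(\mu+\rho)^{2-4n})$, and \eqref{betabound} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that \eqref{LRineq} fails. Then there are $u=u_\ell\ge0$, with $\ell\to\infty$,
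such that
\begin{equation}\label{fail}
\|u\|_{Q^*}=1,\qquad \mathcal E(u)+\ell\|u\|_r^2<S .
\end{equation}
It follows that $\|u\|_r\to0$. By interpolation $\|u\|_2\to0$, and so
$\limsup\|\nb u\|_2^2\le S$.

\emph{Step 1: concentration.} Let $\pi$ be a weak limit of the probability measures
$u^{Q^*}dv_\theta$. Apply \eqref{split} with a fixed $\eta$ and let $\ell\to\infty$. Then
let $\eta$ tend to the indicator function of a closed set $F$. We obtain
\[
\pi(F)^{2/Q^*}+(1-\pi(F))^{2/Q^*}\le1 .
\]
Hence $\pi$ is the Dirac mass at some point $q_*$. By \eqref{almost}, applied to cutoffs
of $u$, each neighborhood of $q_*$ carries energy at least $S-o(1)$. So
$|\nb u|^2dv_\theta$ converges weakly to $S\pi$.

If $M$ is spherical, we change $\theta$ so that $(M,\theta)$ is isomorphic near $q_*$ to
an open subset of $\HH$. This only changes $\ell$ in \eqref{fail} by a bounded factor.
For $q$ near $q_*$ we can then choose charts with $h=0$ and $R=0$, so that $P\equiv0$.

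Let $\nu>0$ be the infimum of the radii of the balls on which $\int u^{Q^*}>2/3$. Choose
$q=q_\ell$ with $\int_{B_{2\nu}(q)}u^{Q^*}>2/3$. Then $\nu\to0$ and $q\to q_*$. We work
in the chart $\Psi_q$. Fix $\delta$ with $C_0\delta^2\le\gamma/4$, where $\gamma$ is the
constant in (F2). Take smooth functions $\eta,\zeta\ge0$ with $\eta^2+\zeta^2=1$, such
that $\eta=1$ on $\B_{\delta/2}$ and $\eta$ has compact support in $\B_\delta$.

Regard $w=\eta u$ as a function on $\HH$. The concentration just proved and \eqref{h}
give $\|w\|_{Q^*}\to1$ and $\|\nh w\|_2^2\to S$. By (F2), $w=U+v$ with
$U=cU_{\mu,\xi_0}$ and
\begin{equation}\label{stab}
\gamma V^2\le\|\nh w\|_2^2-S\|w\|_{Q^*}^2\to0,\qquad V=\|\nh v\|_2 .
\end{equation}
Since $w\ge0$ concentrates at the origin, $c$ tends to a positive limit, $\mu\to0$ and
$\xi_0\to0$. A ball of radius $C\mu$ about $\Psi_q(\xi_0)$ carries more than $2/3$ of
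$\int u^{Q^*}$. Thus $\nu\le C\mu$, and this ball meets $B_{2\nu}(q)$. It follows that
$\rho(\xi_0)\le C\mu$, so \eqref{bubble} and Lemma~\ref{Plemma} apply.

\emph{Step 2: the size of the remainder.} Put $\beta=\mu^n$ if $r=1$, and
$\beta=\bar\beta$ otherwise. Then $\mu^n\le C\beta$, and for large $\ell$
\begin{equation}\label{Pw}
P(w)\ge-\frac\gamma2V^2-C\beta^2 .
\end{equation}
This is trivial in the spherical case. In the other cases it follows from
Lemma~\ref{Plemma}, because $\bar\beta\le C\beta$. We claim that for each $\eps>0$ and
all large $\ell$,
\begin{equation}\label{betasmall}
\beta\le\eps V+C_\eps\|u\|_r .
\end{equation}
Indeed, for a fixed $s\in(0,\delta/2)$, the H\"older and Sobolev inequalities give
\[
\|U\|_{L^r(\B_s)}\le\|u\|_r+Cs^{Q/r-n}V .
\]
If $r=1$, the left side is at least $C^{-1}s^2\beta$ for large $\ell$, and $Q/r-n=n+2$.
If $r=\bar r$, then $n\ge2$ and $\mu^n=o(\beta)$. The left side is then at least
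$\beta/2$ for large $\ell$, and $Q/r-n=2$. The constants here do not depend on $s$, so a
small $s$ gives \eqref{betasmall} in both cases.

\emph{Step 3: the contradiction.} Put
\[
\Omega=M\setminus\Psi_q(\B_{\delta/2}),\qquad Y=\|u\|_{L^{Q^*}(\Omega)},\qquad
Z^2=\|\nb(\zeta u)\|_2^2+\|\zeta u\|_2^2 .
\]
Then $Y\to0$. Since $u\le w+\zeta u$, we also have $Y\le C(\mu^n+V+Z)$. Because
$\eta^2+\zeta^2=1$,
\[
\mathcal E(u)=\mathcal E(w)+\mathcal E(\zeta u)-\int(|\nb\eta|^2+|\nb\zeta|^2)u^2
\ge\mathcal E(w)+Z^2-C\int_\Omega u^2 .
\]
Moreover, $\|w\|_{Q^*}^2\ge\|w\|_{Q^*}^{Q^*}\ge1-Y^{Q^*}$. Combining these facts with
\eqref{fail}, \eqref{stab} and \eqref{Pw}, we obtain
\[
\ell\|u\|_r^2+\frac\gamma2V^2+Z^2\le C\beta^2+C\int_\Omega u^2+SY^{Q^*}.
\]
By interpolation, $\int_\Omega u^2\le\eps Y^2+C_\eps\|u\|_1^2$. Also $Y^{Q^*}=o(Y^2)$.
In view of \eqref{betasmall}, the right side is at most
$C\eps(V^2+Z^2)+C_\eps\|u\|_r^2$ for large $\ell$. A small $\eps$ now gives $\ell\le C$.
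This contradiction proves \eqref{LRineq}.

\emph{Step 4: optimality.} Let $f$ be continuous with $f(q)<R(q)$, and take $\delta$ so
small that $R-f$ has a positive lower bound on $\Psi_q(\B_\delta)$. Let
$w=\eta U_{\mu,0}$. By \eqref{bubble}, both $\|\nh(w-U_{\mu,0})\|_2^2$ and
$\|\nh w\|_2^2-S\|w\|_{Q^*}^2$ are $O(\mu^{2n})$. Lemma~\ref{Plemma} then gives
$\mathcal E(w)-S\|w\|_{Q^*}^2\le C\bar\beta^2$, and clearly $\|w\|_r\le C\bar\beta$.
Inequality \eqref{LRineq} with $f$ in place of $R$ would thus imply
$\|w\|_2\le C\bar\beta$. This is false as $\mu\to0$, because $\|w\|_2\asymp\mu$ for
$n\ge2$ and $\|w\|_2\asymp\mu|\log\mu|^{1/2}$ for $n=1$.

Finally, let $n\ge2$ and suppose that $M$ is not spherical. Its Chern curvature is then
nonzero at some point \cite{CM}. Jerison and Lee \cite{JL89} proved that, for a suitable
contact form, the cut-off bubbles $w_\mu$ in normal coordinates at such a point satisfy
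\[
\frac{\mathcal E(w_\mu)}{\|w_\mu\|_{Q^*}^2}\le
\begin{cases}
S-C^{-1}\mu^4, & n\ge3,\\
S-C^{-1}\mu^4|\log\mu|, & n=2,
\end{cases}
\]
for small $\mu$. For $1\le s<\bar r$, the ratio $\|w_\mu\|_s^2/\|w_\mu\|_{Q^*}^2$ is
$o(\mu^4)$ if $n\ge3$, and $O(\mu^4)$ if $n=2$. Hence \eqref{LRineq} fails with $s$ in
place of $r$.
\end{proof}

\appendix
\section{The local estimate for subsolutions}

The next lemma is a standard application of Moser's iteration. We include the proof
because we need constants that remain bounded as $p\downarrow1$.

\begin{lemma}\label{moser}
Let $1<p\le p_0<Q$ and $\Lambda_0>0$. There are $\eps_0\in(0,1)$ and $C$, depending only
on $(M,\theta)$, $p_0$ and $\Lambda_0$, with the following properties. Suppose that
$0\le w\in S^{1,p}(M)$ satisfies $-\Delta_{b,p}w\le\Lambda_0w^{p^*-1}$ weakly. If
$\eta\ge0$ is Lipschitz and $\int_{\{\eta>0\}}w^{p^*}\le\eps_0$, then
\begin{equation}\label{cacc}
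\int\eta^p|\nb w|^p\le C\int(\eta^p+|\nb\eta|^p)w^p .
\end{equation}
If $0<r\le1/2$ and $\int_{B_{2r}(x)}w^{p^*}\le\eps_0$, then
\[
\|w\|_{L^\infty(B_r(x))}\le Cr^{-Q/p}\|w\|_{L^p(B_{2r}(x))}.
\]
\end{lemma}

\begin{proof}
For $k\ge1$ and $T>0$, put $w_T=\min\{w,T\}$ and $f=w\,w_T^{k-1}$. Then
$|\nb f|\le kw_T^{k-1}|\nb w|$. Test the inequality with $\eta^pw\,w_T^{p(k-1)}$, and use
\[
pX^{p-1}Y\le\tfrac12X^p+(2p-2)^{p-1}Y^p,\qquad X,Y\ge0 .
\]
Together with \eqref{almost}, this gives
\begin{equation}\label{iter}
\|\eta f\|_{p^*}^p+\int\eta^p|\nb f|^p
\le Ck^p\int\Big((\eta^p+|\nb\eta|^p)f^p+w^{p^*-p}(\eta f)^p\Big).
\end{equation}
Let $\kappa=p^*/p$, which lies between $Q/(Q-1)$ and $Q/(Q-p_0)$. By H\"older's
inequality, the integral of the last term is at most
$\eps_0^{p/Q}\|\eta f\|_{p^*}^p$. For small $\eps_0$ it can be absorbed whenever
$k\le\kappa$. The choice $k=1$ proves \eqref{cacc}.

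The choice $k=\kappa$, followed by $T\to\infty$, gives
$\|w\|_{L^{\kappa p^*}(B_{3r/2}(x))}^{p^*}\le Cr^{-p}$. So the norm of $w^{p^*-p}$ in
$L^{\kappa Q/p}(B_{3r/2}(x))$ is at most $Cr^{-p^2/Q}$. If $\eta$ vanishes outside
$B_{3r/2}(x)$, H\"older's inequality now yields
\[
\int w^{p^*-p}(\eta f)^p\le C\big(\|\eta f\|_{p^*}^p\big)^{1-p/Q}
\big(r^{-p}\|\eta f\|_p^p\big)^{p/Q}.
\]
By Young's inequality, \eqref{iter} implies, for every $k\ge1$,
\[
\|\eta f\|_{p^*}^p\le Ck^Q\int(r^{-p}\eta^p+|\nb\eta|^p)f^p .
\]
Let $B^j$ be the ball of radius $(1+2^{-j-1})r$ about $x$. Take $k=\kappa^j$ and a cutoff
between $B^{j+1}$ and $B^j$, and let $T\to\infty$. Then
\[
\|w\|_{L^{p\kappa^{j+1}}(B^{j+1})}\le\big(C^{j+1}r^{-1}\big)^{\kappa^{-j}}
\|w\|_{L^{p\kappa^j}(B^j)},\qquad j\ge0 .
\]
Since $\sum_j\kappa^{-j}=Q/p$ and $\sum_jj\kappa^{-j}\le C$, iteration completes the
proof.
\end{proof}

\end{document}
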